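\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\def\1{{\bf 1}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\G{{\mathbb G}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CA{{\cal A}}
\def\CB{{\cal B}}
\def\CE{{\cal E}}
\def\CG{{\cal G}}
\def\CH{{\cal H}}
\def\CN{{\cal N}}
\def\CO{{\cal O}}
\def\CP{{\cal P}}
\def\CR{{\cal R}}
\def\CS{{\cal S}}
\def\CV{{\cal V}}
\def\bs{\backslash}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\fin{{\rm fin}}
\def\p{{\mathfrak p}}
\def\Gr{{\rm Gr}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\SO{{\rm SO}}
\def\SU{{\rm SU}}
\def\U{{\rm U}}
\def\Hom{\operatorname{Hom}}
\def\vol{\operatorname{vol}}
\def\hgt{\operatorname{ht}}
\def\what{\widehat}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\par\medskip}
\renewcommand{\sp}[1]{\left\langle #1\right\rangle}

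\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Automorphic forms of higher order on real and complex hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Deitmar proved that for cusp forms of weight two and order two the order-lowering map becomes an isomorphism once one takes the limit over all congruence subgroups and completes.
This is extended to automorphic forms of every order for all cocompact arithmetic groups of simple type in $\SU(n,1)$, and in $\SO(n,1)$ with $n\ne 3$.
The completed Hecke module of graded higher order forms is thus a full tensor product of spaces of classical forms.
In $\SO(3,1)$ the result is obtained up to order three.

\section*{Introduction}

An automorphic form of order $q$ is annihilated by the $q$-th power of the augmentation ideal of a lattice.
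Applying $q-1$ elements of this ideal yields a classical form.
In this way the forms of order $q$, modulo those of lower order, embed into the tensor product of the classical forms with $q-1$ copies of the first cohomology $H$.
This embedding $\psi$ is called the order-lowering map.

For Fuchsian groups, higher order cusp forms have been classified in \cite{DSi}, and Hecke operators on them have been introduced in \cite{DD}.
The relation to iterated integrals is the subject of \cite{DSr,DH}.
At a fixed level, $\psi$ is in general not onto.
The main structure theorem of Deitmar's paper \cite[Theorem 1.4.2]{De} says that for the modular group, in weight two and order two, it becomes onto in the completed limit over all levels.
That paper asks about other weights and orders, and it leaves open for which other groups such a theorem holds.

Here we treat the cocompact arithmetic groups of simple type in $\SU(n,1)$ and $\SO(n,1)$, that is, those defined by hermitian and quadratic forms over number fields.
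Let $\Gr\CA_q$ be the graded space of automorphic forms of order $q$ and arbitrary level.
We show in Theorem \ref{main} that
$$
\psi:\what{\Gr\CA}_q\ \longrightarrow\ \what H^{\otimes(q-1)}\otimes\what\CA_1
$$
is a unitary isomorphism of Hecke modules for every $q$, except that for $\SO(3,1)$ we need $q\le 3$.
The same holds for holomorphic forms of weight $k>n+1$ on the complex $n$-ball.
The case of Riemann surfaces is the easy one. It includes the modular group in all weights and orders (Theorem \ref{modular}), and hence Deitmar's theorem.

The proof in \cite{De} uses that the image of $\psi$ has codimension one.
In higher dimension the obstructions are cup products and Massey products with values in $H^2$, and $H^2$ grows with the level.
In the real case we decompose totally geodesic hypersurfaces into their components in a deep cover and discard the few pairs of components which come close to each other.
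Such hypersurfaces were used by Millson \cite{Mi} to produce cohomology, and disjoint ones by Lubotzky \cite{Lu} to produce free quotients.

The complex case is the main part of the paper.
There are no totally geodesic real hypersurfaces, and $H$ consists of theta series \cite{Ka,BW}.
The image of the cup product has been studied in \cite{BMM2,ST}. We need the common kernel of the cup products of all adjacent factors in $H^{\otimes r}$.
A tensor product of $r$ theta classes comes from the Weil representation of a second unitary group, in $r$ variables.
By work of Kudla and Millson \cite{KM}, the cup products are holomorphic along the $2\times2$ diagonal blocks of this group.
A count of von Neumann dimensions produces a summable function on its rational points which annihilates all these products, at all levels at once.
Translation by a torus then makes the unwanted terms tend weakly to zero.

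That hypersurfaces, respectively theta series, span $H$ are theorems of Bergeron, Millson and Moeglin \cite{BMM1,BMM2}.
They rest on the endoscopic classification of Arthur and Mok, which enters nowhere else.
Without them, our arguments show that the image of $\psi$ contains the tensor product formed with the span of these classes.
We do not settle $\SO(3,1)$ in order $q\ge4$, and we do not treat lattices which are not of simple type, or non-compact quotients of real dimension greater than two.

\section{Higher order invariants}
\subsection{Generalities}

Let $\Sigma$ be a finitely generated group and $I\subset\C[\Sigma]$ its augmentation ideal.
For a right module $\CV$ put
$$
\CV_q(\Sigma)=\{f\in\CV: f|I^q=0\},\qquad \Gr\CV_q(\Sigma)=\CV_q(\Sigma)/\CV_{q-1}(\Sigma).
$$
The elements of $\CV_q(\Sigma)$ are said to have \emph{order $q$}, so order one means invariant.
Let $H(\Sigma)=\Hom(\Sigma,\C)=(I/I^2)^*$.
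Multiplication maps $(I/I^2)^{\otimes r}$ onto $I^r/I^{r+1}$, so that
$$
Z_r(\Sigma):=(I^r/I^{r+1})^*\ \subset\ H(\Sigma)^{\otimes r}.
$$
One has $Z_0=\C$, $Z_1=H$ and $Z_{r+1}\subset Z_r\otimes H$, and restriction to a subgroup respects these spaces.
The \emph{order-lowering map} is
$$
\psi:\CV_q(\Sigma)\to Z_{q-1}(\Sigma)\otimes\CV_1(\Sigma),\qquad
\psi(f)(\ga_1,\dots,\ga_{q-1})=f|(\ga_1-1)\cdots(\ga_{q-1}-1).
$$
Its kernel is $\CV_{q-1}(\Sigma)$.

Now let $\Sigma$ be the fundamental group of a closed manifold $M$, so $H(\Sigma)=H^1(M,\C)$.
For $1\le i<r$ let $\cup_i$ be the map on $H(\Sigma)^{\otimes r}$ which replaces the factors $i$ and $i+1$ by their cup product.
The following two lemmas are standard.

\begin{lemma}\label{chen}
\begin{enumerate}[\rm (a)]
\item If $\eta_1,\dots,\eta_r$ are closed $1$-forms with $\eta_i\wedge\eta_{i+1}=0$ for all $i$, then $[\eta_1]\otimes\dots\otimes[\eta_r]\in Z_r(\Sigma)$.
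\item If $r=2$, or if $M$ is K\"ahler, then $Z_r(\Sigma)=\bigcap_i\ker\cup_i$.
\end{enumerate}
\end{lemma}

\prf
In (a) the iterated integral $\int\eta_1\cdots\eta_r$ is homotopy invariant, vanishes on $I^{r+1}$ and induces the given tensor on $I^r$.
For this and for the case $r=2$ of (b) see \cite{Ch}.
For K\"ahler $M$ the complex graded Lie algebra of $\Sigma$ is generated by $H_1(M,\C)$, with relations the image of the transposed cup product \cite{DGMS}.
Its enveloping algebra is $\bigoplus_rI^r/I^{r+1}$ by \cite{Qu}.
Dualizing gives (b).
\qed

\begin{lemma}\label{lift}
Let $\CE$ be a vector bundle on $M$ and $\CV$ the space of smooth sections of its pullback to the universal cover.
Then $\psi$ maps $\CV_q(\Sigma)$ onto $Z_{q-1}(\Sigma)\otimes\CV_1(\Sigma)$.
If $M$ is complex, $\CE$ is holomorphic and $H^1(M,\CE)=0$, the same holds for holomorphic sections.
\end{lemma}

\prf
Let $\CN_q$ be the flat bundle with fibre $(\C[\Sigma]/I^q)^*$.
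Then $\CV_q(\Sigma)=\Hom_\Sigma(\C[\Sigma]/I^q,\CV)$ is the space of sections of $\CN_q\otimes\CE$ over $M$, and $\psi$ is induced by the exact sequence
$$
0\to\CN_{q-1}\otimes\CE\to\CN_q\otimes\CE\to Z_{q-1}(\Sigma)\otimes\CE\to0.
$$
This gives the smooth case.
In the holomorphic case the sequence shows inductively that $H^1(M,\CN_q\otimes\CE)=0$ for all $q$.
\qed

\subsection{Arithmetic groups}

Let $F$ be a totally real number field with adele ring $\A$.
Let $V$ be an anisotropic space of dimension $n+1$ of one of the following kinds:
\begin{itemize}
\item[(O)] a quadratic space over $F$, with $n\ge2$, and $\G=\SO(V)$;
\item[(U)] a hermitian space over a totally imaginary quadratic extension $E/F$, with $n\ge1$, and $\G=\SU(V)$.
\end{itemize}
We assume that $V$ has signature $(n,1)$ at one infinite place $\tau_1$ and is positive definite at the others.
Let $G$ be the identity component of $\G(F_{\tau_1})$ and $X=G/K_\infty$ its symmetric space.
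Let $\CG=\G(F)\cap G$ and let $\bar\CG$ be its closure in $\G(\A_\fin)$.
In case (U) this closure is all of $\G(\A_\fin)$.

We let $\Sigma$ run through the torsion-free congruence subgroups of $\CG$ and give the compact manifold $M_\Sigma=\Sigma\bs X$ total measure one.
We write $H$, $Z_r$, $\CV_1$ and $\Gr\CV_q$ for the direct limits over $\Sigma$.
The transition maps in cohomology are injective.
The $L^2$-norm of harmonic forms makes $H$ a pre-Hilbert space, and the norm of the class of a closed form is at most the $L^2$-norm of the form.

Let $\CA$ be the space of smooth functions of moderate growth on $G$ which are right $K_\infty$-finite and finite under the center $\mathfrak z$ of the enveloping algebra, with $(f|\ga)(x)=f(\ga x)$.
Then $\CA_q(\Sigma)$ is the space of automorphic forms of order $q$, as in \cite[Section 2]{De}, and $\CA_1$ carries the $L^2$-norm.
In case (U) we also consider the holomorphic functions on the ball $X$ with the action $(f|_k\ga)(w)=(cw+d)^{-k}f(\ga w)$, where $(c,d)$ is the last row of $\ga$.
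We write $S_{k,q}$ for the forms of order $q$ and give $S_k=S_{k,1}$ the Petersson norm.

In either case $\psi$ embeds $\Gr\CV_q$ equivariantly into $H^{\otimes(q-1)}\otimes\CV_1$.
Following \cite{De}, we give $\Gr\CV_q$ the induced inner product.
A hat denotes completion, and tensor products of Hilbert spaces are completed.

\begin{theorem}\label{main}
Assume case {\rm (U)}, or case {\rm (O)} with $n\ne3$.
For every $q\ge1$ the map
$$
\psi:\what{\Gr\CA}_q\ \longrightarrow\ \what H^{\otimes(q-1)}\otimes\what\CA_1
$$
is a unitary $\bar\CG$-isomorphism.
In case {\rm (U)} so is
$$
\psi:\what{\Gr S}_{k,q}\ \longrightarrow\ \what H^{\otimes(q-1)}\otimes\what S_k
$$
for every $k>n+1$.
In case {\rm (O)} with $n=3$ the first assertion holds for $q\le3$.
\end{theorem}

We deduce this from the following statement, whose proof occupies the rest of the paper.

\begin{theorem}\label{dense}
Let $r\ge2$, and assume $r=2$ in case {\rm (O)} with $n=3$.
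Then $Z_r$ is dense in $\what H^{\otimes r}$.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main}: }
By Theorem \ref{dense} it suffices to show that the image of $\psi$ at level $\Sigma$ is $Z_{q-1}(\Sigma)\otimes\CV_1(\Sigma)$.
For holomorphic forms this follows from Lemma \ref{lift} and Kodaira's vanishing theorem, as the canonical bundle has weight $n+1$.

For $\CA$ compare \cite[Section 2.3]{De}; here is a short argument.
The functions on $G$ of a given $K_\infty$-type are the sections of a homogeneous bundle $\CE$ on $X$.
The Casimir operator acts on the sections of $\CN_q\otimes\CE$ over $M_\Sigma$ with the principal symbol of the Laplacian.
It therefore has discrete spectrum, and its spectral projections map onto finite-dimensional, $\mathfrak z$-stable spaces of smooth sections.
These projections commute with $\psi$.
Their images consist of functions of moderate growth, because $\Sigma$ is cocompact and its action on $\C[\Sigma]/I^q$ grows polynomially in the word length.
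Now $Z_{q-1}(\Sigma)\otimes\CA_1(\Sigma)$ is spanned by Casimir eigenvectors of a single $K_\infty$-type.
Lift such a vector by Lemma \ref{lift} and apply the spectral projection.
\qed

\subsection{Riemann surfaces and cusp forms}

The following estimate is of a kind familiar from quantum spin chains \cite{FNW}.

\begin{lemma}\label{gap}
Let $\CH_1,\dots,\CH_s$ be finite-dimensional Hilbert spaces and let $g>2$.
Let $\beta_i$ be a bilinear form on $\CH_i\times\CH_{i+1}$ of operator norm at most $1$ and Hilbert--Schmidt norm at least $\sqrt g$.
Let $Z\subset\CH_1\otimes\dots\otimes\CH_s$ be the common kernel of the contractions with the $\beta_i$.
Then every pure tensor $v$ of norm one satisfies ${\rm dist}(v,Z)^2\le(s-1)/(g-2)$.
\end{lemma}

\prf
Let $b_i$ be the contraction with $\beta_i/\|\beta_i\|_{HS}$.
Then $P_i=b_i^*b_i$ is an orthogonal projection and $\|P_iv\|^2\le1/g$.
The map $b_ib_{i+1}^*$ is given by a product of two matrices of norm at most $g^{-1/2}$, so $\|P_iP_{i+1}\|\le1/g$.
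Non-adjacent projections commute.
So $P=\sum_iP_i$ satisfies
$$
\|Px\|^2\ \ge\ \sum_i\|P_ix\|^2-\frac2g\sum_i\|P_ix\|\,\|P_{i+1}x\|\ \ge\ \Big(1-\frac2g\Big)\sp{Px,x}.
$$
Thus $P\ge1-2/g$ on $Z^\perp$, whereas $\sp{Pv,v}\le(s-1)/g$.
\qed

On a compact Riemann surface of genus $g$ the cup product is, in an orthonormal basis of $H^1$, a multiple of a unitary matrix.
Since $g\to\infty$ with the level, Lemmas \ref{chen}(b) and \ref{gap} prove Theorem \ref{dense} when $X$ is the hyperbolic plane.

The same estimate applies to the modular group.
In the next theorem, $S_{k,q}$ denotes the cusp forms of \cite[Section 1.4]{De}, which are invariant under parabolic elements.

\begin{theorem}\label{modular}
For the modular group, every even $k\ge2$ and every $q\ge1$, the order-lowering map is a unitary isomorphism
$$
\what{\Gr S}_{k,q}\ \longrightarrow\ \big(\what S_2\oplus\what{\overline{S_2}}\big)^{\otimes(q-1)}\otimes\what S_k.
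$$
\end{theorem}

\prf
Let $Y$ be the compact modular curve of a torsion-free congruence group $\Sigma$, of genus $g>2$.
Then $\pi_1(Y)$ is the quotient of $\Sigma$ by its parabolic elements. We form $H=S_2(\Sigma)\oplus\overline{S_2(\Sigma)}$ and $Z_r$ for this group.
The space $S_{k,q}(\Sigma)$ consists of the holomorphic sections of order $q$, over the universal cover, of the bundle $\Omega_Y^{k/2}((k/2-1)\cdot\text{cusps})$.
For $k\ge4$ its degree exceeds $2g-2$, so Lemmas \ref{lift} and \ref{gap} give the claim.

Let $k=2$.
By Lemma \ref{gap} with last factor $S_2(\Sigma)$, it suffices to show that the image of $\psi$ contains $Z_q\cap(H^{\otimes(q-1)}\otimes S_2(\Sigma))$.
This space is the kernel of $p_q$, where
$$
p_s:Z_s\to Z_{s-1}\otimes H^{0,1}(Y)
$$
is the projection in the last factor.

Each $p_s$ is onto.
Indeed, $\bigoplus_rI^r/I^{r+1}$ is generated by a symplectic basis $a_j,b_j$ with the single relation $\sum_j[a_j,b_j]=0$, where we may let the $b_j$ span the annihilator of $H^{1,0}(Y)$.
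The words not containing $b_1a_1$ form a basis.
The transpose of $p_s$ appends a letter $b_j$ to such a word, so it is injective.

For $\zeta\in Z_s$, Lemma \ref{lift} gives a smooth function $u$ of order $s+1$ with $\psi(u)=\zeta\otimes1$.
Then $du$ has order $s$, the de Rham class of $\psi(du)$ is $\zeta$, and the Dolbeault class of $\psi(\bar\partial u)$ is $p_s(\zeta)$.
Take such a function $u$ for $\zeta\in\ker p_q$, and suppose that $\bar\partial u$ has order $s$, where $1\le s\le q$.
If $s=q$, the class of $\psi(\bar\partial u)$ is zero.
If $s<q$, we make it zero by subtracting from $u$ a function of order $s+1$, which is possible as $p_s$ is onto.
So $\psi(\bar\partial u)=\bar\partial w$ with $w\in Z_{s-1}\otimes C^\infty(Y)$.
Subtracting a lift of $w$, of order $s$, reduces the order of $\bar\partial u$ to $s-1$.
These steps do not change $\psi(u)$.
In the end $u$ is holomorphic, and $du\in S_{2,q}(\Sigma)$ maps to $\zeta$.
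\qed

\section{Real hyperbolic space}
\subsection{Hypersurfaces}

We prove Theorem \ref{dense} in case (O) with $n\ge4$.
A vector $y\in V$ with $(y,y)>0$ at $\tau_1$ defines a cooriented hyperplane in $X$, with signed distance function $d_y$.
Fix a smooth function $\beta$ on $\R$ which is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and put $\eta_y=d(\beta\circ d_y)$.
For an orbit $O$ of such a vector under a congruence subgroup, the sum $\eta_O=\sum_{y\in O}\eta_y$ is locally finite. It is Poincar\'e dual to the corresponding immersed hypersurface.
By \cite[Theorem 1.5]{BMM1}, the classes of these hypersurfaces span the first cohomology when $n\ge4$.
So it suffices to approximate
$$
[\eta_{O_1}]\otimes\dots\otimes[\eta_{O_r}],\qquad O_i=\Ga x_i,
$$
where $\Ga$ is a torsion-free congruence subgroup.

After scaling the $x_i$, choose an integral $\Ga$-stable lattice $L\subset V$ containing them.
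Fix a prime $\p$ of $F$ and let $\Sigma_a$ be the kernel of the action of $\Ga$ on $L/\p^aL$.
Give the finite set of orbits $B_i=\Sigma_a\bs O_i$ the uniform probability measure, and consider
$$
T_i:L^2(B_i)\to H,\qquad T_iu=\sum_{b\in B_i}u(b)[\eta_b].
$$

The norm of $T_i$ is bounded independently of $a$.
To see this, let $C$ bound the number of $y\in O_i$ for which $\eta_y$ is non-zero at a given point.
Then pointwise
$$
\Big|\sum_bu(b)\eta_b\Big|^2\ \le\ C\sum_b|u(b)|^2\sum_{y\in b}|\eta_y|^2.
$$
As $\Ga$ permutes $B_i$ transitively, the integral of the inner sum over $M_{\Sigma_a}$ does not depend on $b$.
So it equals $|B_i|^{-1}\int_{M_\Ga}\sum_{y\in O_i}|\eta_y|^2$, which gives the bound.

Call $(b,b')\in B_i\times B_{i+1}$ \emph{bad} if the supports of $\eta_y$ and $\eta_{y'}$ meet for some $y\in b$, $y'\in b'$.
By cocompactness the pairs $(y,y')\in O_i\times O_{i+1}$ with this property form finitely many $\Ga$-orbits.
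Their inner products therefore lie in a finite set $S$ independent of $a$.
The inner product modulo $\p^a$ depends only on $(b,b')$.
Hence the measure of the set of bad pairs is at most the normalized Haar measure of
$$
\{\kappa\in\bar\Ga:\ (\kappa x_i,x_{i+1})\in S+\p^a\CO_\p\},
$$
where $\bar\Ga$ is the closure of $\Ga$ in $\G(F_\p)$.
This closure is open, by strong approximation for the spin group.
The polynomial $\kappa\mapsto(\kappa x_i,x_{i+1})$ is not constant on $\G$, since the vectors $\kappa x_i-x_i$ span a non-zero invariant subspace, hence all of $V$.
So the displayed sets decrease to a null set as $a\to\infty$.

Let $u_a$ be the indicator function of those $(b_1,\dots,b_r)\in B_1\times\dots\times B_r$ for which no pair $(b_i,b_{i+1})$ is bad.
Then $\|1-u_a\|\to0$, so $(T_1\otimes\dots\otimes T_r)u_a$ converges to the given tensor.
It lies in $Z_r$ by Lemma \ref{chen}(a).
\qed

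\subsection{Dimension three}

We prove Theorem \ref{dense} in case (O) with $n=3$ and $r=2$, along the lines of \cite[Section 1.4]{De}.
The spin group of $V$ is the norm one group $\G'$ of a quaternion algebra over a quadratic extension $F'$ of $F$. Its finite adelic points act through $\bar\CG$.
Suppose that the orthogonal complement $N$ of $Z_2=\ker\cup$ in $\what H\otimes\what H$ is non-zero.
Then $N^K\ne0$ for some compact open subgroup $K=\prod_wK_w$ of this adelic group.
The space $(H\otimes H)^K$ is dense in $(\what H\otimes\what H)^K$, and the cup product maps it into the second cohomology of a fixed lattice.
So $N^K$ is finite-dimensional.
Choose a place $w$ with $\G'(F'_w)=\SL_2(F'_w)$ and $K_w=\SL_2(\CO_w)$.
The spherical Hecke algebra at $w$ has an eigenvector in $N^K$.

On the other hand, $H$ is a sum of finite parts of non-trivial automorphic representations of $\G'$.
By the Jacquet--Langlands correspondence and the bound $1/9<1/4$ towards the Ramanujan conjecture \cite{KS}, its matrix coefficients lie in $L^4(\SL_2(F'_w))$.
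So $\what H\otimes\what H$ embeds into a multiple of $L^2(\SL_2(F'_w))$.
The spherical Plancherel measure has no atoms, so there is no such eigenvector, a contradiction.
\qed

\section{Complex hyperbolic space}

From now on we are in case (U) with $m=n+1\ge3$.

\subsection{Theta classes}

For a non-degenerate skew-hermitian space $W$ over $E$, let $\omega$ be the Weil representation of $\G(\A)\times\U(W)(\A)$ on $\CS_\infty(W)\otimes\CS_\fin(W)$.
It preserves an inner product, and the theta functional $\Theta$ is invariant under the rational points.
We use the same splitting character for all $W$.
Then orthogonal sums correspond to tensor products of representations and of theta functionals \cite{HKS}.
For $h\in\U(W)(\A_\fin)$ and $\phi\in\CS_\fin(W)$ we abbreviate $\omega(h)\phi$ to $h\phi$.

Let $\ell$ be a skew-hermitian line, so that $\U(\ell)(F)=E^1$ is the group of elements of norm one.
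In the Fock model let $\ph_\ell$ be the vacuum vector at the infinite places other than $\tau_1$, and $\sum_{a=1}^nz_a\otimes\xi_a$ at $\tau_1$.
Here the variables $z_a$ belong to the positive part of $V$.
The $\xi_a$ are the corresponding basis of the $(1,0)$- or the $(0,1)$-covectors at the base point of $X$, according to the sign of $\ell$ at $\tau_1$.
This is a $(\mathfrak g,K_\infty)$-cocycle, on which $\U(\ell)(F\otimes\R)$ acts by a unitary character $\chi_\ell$.
For $\phi\in\CS_\fin(\ell)$ the function $g\mapsto\Theta(\omega(g)\ph_\ell\otimes\phi)$ on $G$ is a holomorphic or antiholomorphic $1$-form on some $M_\Sigma$, see \cite[Chapter VIII]{BW}.
Let $\theta_\ell(\phi)\in H$ be its class.
We use two known results.

\begin{enumerate}[(I)]
\item The classes $\theta_\ell(\phi)$, for all $\ell$ and $\phi$, span $H$.

This is the degree one case of the theorem in \cite[Section 7]{BMM2} that primitive cohomology of type $(a,b)$ is generated by theta classes if $3(a+b)+|a-b|<2m$. See also \cite[Proposition 4.13]{Liu}.

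\item There is a constant $c>0$ with
$$
\sp{\theta_\ell(\phi),\theta_\ell(\phi')}=c\sum_{s\in E^1}\chi_\ell(s)\sp{s\phi,\phi'}.
$$
This is the Rallis inner product formula, in the range $m>2$ of absolute convergence of the Siegel--Weil formula \cite{We,Li}.
\end{enumerate}

Formula (II) is usually stated for the mean over $\U(V)(F)\bs\U(V)(\A)$.
The mean for $\SU(V)$ is the same.
Indeed, the integrand has the form $\sum_{x\in V}\Psi(g^{-1}x)$ with a Schwartz function $\Psi$.
Its mean for $\SU(V)$ unfolds to $\Psi(0)$ plus a sum of invariant integrals over adelic spheres $(x,x)=a\ne0$, on which $\SU(V)(\A)$ is transitive.
This expression is invariant under $\U(V)(\A)$.

Now fix lines $\ell_1,\dots,\ell_r$, where $r\ge2$, and put
$$
W=\ell_1\oplus\dots\oplus\ell_r,\qquad
\theta=\theta_{\ell_1}\otimes\dots\otimes\theta_{\ell_r}:\CS_\fin(W)\to H^{\otimes r}.
$$
Matrices refer to this decomposition.
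Let $T=(E^1)^r$ be the group of diagonal matrices in $\U(W)(F)$ and $\chi=\prod_i\chi_{\ell_i}$.
Invariance of $\Theta$ gives
\begin{equation}\label{torus}
\chi(t)\,\theta(t\phi)=\theta(\phi),\qquad t\in T.
\end{equation}
Let $\De$, $\hat\De$ and $U$ be the points of $\SU(W)$ over $F$, $\A_\fin$ and $F\otimes\R$.
Define $\De_i$, $\hat\De_i$ and $U_i$ likewise for $\SU(\ell_i\oplus\ell_{i+1})$, $1\le i<r$, and fix Haar measures on $\hat\De_i$ and $U_i$.

At each infinite place $\tau$ the lines fall into two classes according to their sign, and we call one class negative.
Let $J_\tau(h)$ be the principal minor of $h_\tau$ on the negative lines and let $J=\prod_\tau J_\tau$, a function on $U$.
If $h_\tau$ has Cartan parameters $t_a\ge0$, then $|J_\tau(h)|=\prod_a\cosh t_a$.
This is comparable to the norm of $h_\tau$ on the corresponding exterior power.
Hence, for fixed $\ga\in U$,
\begin{equation}\label{J}
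|J(h)|\ge1,\qquad\|h\|\ll|J(h)|,\qquad|J(\ga h)|\gg_\ga|J(h)|.
\end{equation}

The group $U_i$ is a product of copies of $\SU(2)$ and $\SU(1,1)$.
On the former $J_\tau=1$.
On the latter, write $h_\tau=\left(\begin{smallmatrix}\bar d&b\\ \bar b&d\end{smallmatrix}\right)$ in a normalized basis with the negative line second; then $J_\tau=d$.
The quotients $b/d$ define a point $h\cdot0$ of a polydisc, which is a single point if $U_i$ is compact.
Let $\CO_i(a)$ be the space of functions $J(h)^{-a}u(h\cdot0)$ on $U_i$ with $u$ holomorphic.
For $\ga\in U$ the minor $J_\tau(\ga h)$ is constant on a factor $\SU(2)$ and linear in $(b,d)$ on a factor $\SU(1,1)$.
As it does not vanish,
\begin{equation}\label{peak}
\big(h\mapsto J(\ga h)^{-a}\big)\in\CO_i(a).
\end{equation}

\begin{lemma}\label{hol}
For a suitable choice of the negative classes there is $A>0$ with the following property.
For every $i$ and $\phi\in\CS_\fin(W)$ there is a function $f_{i,\phi}$ on $U_i$, with values in a finite-dimensional space and with coordinates in $\CO_i(m)$, such that $\|f_{i,\phi}(h)\|\ll_\phi|J(h)|^A$ and
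$$
\cup_i\,\theta(\delta^{-1}\phi)=f_{i,\phi}(\delta),\qquad\delta\in\De_i.
$$
\end{lemma}

\prf
The factors other than $i$ and $i+1$ are unaffected, so consider $\phi\in\CS_\fin(\ell_i\oplus\ell_{i+1})$.
Put $\ph=\ph_{\ell_i}\wedge\ph_{\ell_{i+1}}$ and let $f_{i,\phi}(h)$ be the class of the closed $2$-form $g\mapsto\Theta(\omega(g,h)\ph\otimes\phi)$.
Its level does not depend on $h\in U_i$.
The identity follows from the invariance of $\Theta$ under $\delta$.
The growth bound holds because $\Theta(\,\cdot\otimes\phi)$ is bounded by a multiple of one fixed Schwartz seminorm.

It remains to inspect $\ph$ at each infinite place $\tau$.
For $\tau\ne\tau_1$ it is the vacuum vector, which is fixed by $\SU(2)$, respectively is a lowest weight vector of weight $m$ for $\SU(1,1)$.
If the plane is definite at $\tau_1$, then
$$
\ph_{\tau_1}=\sum_{a<b}(z_az_b'-z_bz_a')\otimes\xi_a\wedge\xi_b
$$
is fixed by $\SU(2)$.
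Otherwise $\ph_{\tau_1}$ is the Kudla--Millson cocycle, see \cite{BMM2}.
It has weight $m$, and the lowering operator maps it to a coboundary \cite{KM}.
So on each factor $\SU(1,1)$ the function $f_{i,\phi}$ has weight $m$ and is killed by the lowering operator.
Thus it is of the form $d^{-m}u(b/d)$ with holomorphic $u$, or of the complex conjugate form.
Which case occurs depends only on $\tau$, since lines of the same sign are isometric at $\tau$.
Exchanging the names of the two classes at $\tau$ exchanges the two cases.
\qed

\subsection{Inner products}

For each finite place $v$ of $F$ which splits in $E$, choose an embedding $E\subset F_v$.
It identifies $\U(W)(F_v)$ with $\GL_r(F_v)$.
We write $Nv$ for the norm of $v$.
Choose $\alpha\in E^1$ which is not a unit at some split place $v_0$, and put
$$
t={\rm diag}(\alpha,\alpha^2,\dots,\alpha^r)\in T.
$$

\begin{lemma}\label{weak}
Let $\phi\in\CS_\fin(W)$.
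\begin{enumerate}[\rm (a)]
\item There is $C_\phi$ with $\|\theta(h\phi)\|\le C_\phi$ for all $h\in\U(W)(\A_\fin)$.
\item If $\ga\in\De$ is not a monomial matrix, then $\theta(\ga^{-1}t^\nu\phi)$ tends weakly to zero in $\what H^{\otimes r}$ as $\nu\to\infty$.
\end{enumerate}
\end{lemma}

\prf
At a split place put $L=\CO_v^r$ and $\hgt_v(g)=[L+gL:L\cap gL]$.
Let $\hgt$ be the product over all split places.
At $v$ the Weil representation is, up to a unitary character, the natural unitary representation of $\GL_r(F_v)$ on $C_c^\infty((F_v^r)^m)$.
The matrix coefficient of the indicator function of $L^m$ has absolute value $\hgt_v^{-m/2}$.
Any other vector is dominated by a multiple of a dilate of this function.
Using only unitarity at the non-split places, we get $|\sp{g\phi,\phi'}|\ll\hgt(g)^{-3/2}$ for fixed $\phi,\phi'$.
So (II) gives
$$
|\sp{\theta(h\phi),\theta(h'\phi')}|\ \ll\ \sum_{s\in T}\hgt(h'^{-1}sh)^{-3/2}.
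$$

Filter $F_v^r$ by the standard flag, and write $P_j$ for the graded pieces of a lattice $P$.
For two lattices $P,Q$ one has $(P+Q)_j\supset P_j+Q_j$ and $(P\cap Q)_j\subset P_j\cap Q_j$. Therefore
$$
[P+Q:P\cap Q]\ \ge\ \prod_j[P_j+Q_j:P_j\cap Q_j].
$$
With $P=h'L$ and $Q=shL$ this reads
$$
\hgt_v(h'^{-1}sh)\ \ge\ \prod_{j=1}^r(Nv)^{|v(s_j)+a_{v,j}|},
$$
where the integers $a_{v,j}$ do not depend on $s$ and are almost all zero.
An element of $E^1$ is determined up to a root of unity by its valuations at the split places.
Hence, uniformly in $h$ and $h'$,
$$
\sum_{s\in T}\hgt(h'^{-1}sh)^{-5/4}\ \ll\ \prod_v\Big(\sum_{a\in\Z}(Nv)^{-5|a|/4}\Big)^r\ <\ \infty.
$$
We conclude that
\begin{equation}\label{decay}
|\sp{\theta(h\phi),\theta(h'\phi')}|\ \ll_{\phi,\phi'}\ \Big(\min_{s\in T}\hgt(h'^{-1}sh)\Big)^{-1/4}.
\end{equation}
As $\hgt\ge1$, this proves (a).

For (b), let $e_j$ be the orthogonal projection onto $\ell_j$.
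Some line $\ga\ell_j$ has two non-zero coordinates, with indices $a\ne b$ say.
The orthogonal projection $\ga e_j\ga^{-1}$ onto this line then has non-zero entries both at $(a,b)$ and at $(b,a)$.
So the matrix norm of $t^{-\nu}\ga e_j\ga^{-1}t^\nu$ at $v_0$ tends to infinity.
For any $s\in T$ this matrix equals $g^{-1}e_jg$ with $g=s\ga^{-1}t^\nu$, and its norm is at most $\|g^{-1}\|\,\|g\|\le\hgt_{v_0}(g)$.
By (\ref{decay}), the inner product of $\theta(\ga^{-1}t^\nu\phi)$ with any $\theta(\phi')$ tends to zero.
The sequence is bounded and lies in the image of $\theta$, so (b) follows.
\qed

\subsection{Sets with large slices}

Fix a compact open subgroup $K=\prod_vK_v$ of $\hat\De$.
At almost all split places, $K_v=\SL_r(\CO_v)$.
The exponents in the next proof are suggested by the count of rational points on flag varieties in \cite{FMT}.

\begin{lemma}\label{slices}
For every $C>0$ there is a non-empty compact set $D=KD\subset\hat\De$ such that
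\begin{enumerate}[\rm (a)]
\item $\vol(\hat\De_i\cap x^{-1}D)\ge C$ for all $x\in D$ and all $i$;
\item if $s\in\hat\De$ is diagonal and $Ds$ meets $D$, then $s\in K$.
\end{enumerate}
\end{lemma}

\prf
Let $R$ be large.
For $1\le j<r$ let $\CP_j$ be the set of split places with
$$
2^jR^{j(r-j)}<Nv\le2^{j+1}R^{j(r-j)}.
$$
These sets are disjoint.
For $b\in F_v$ let $u_j(b)\in\SL_r(F_v)\subset\hat\De$ be the elementary matrix with entry $b$ at $(j,j+1)$.
Let $D$ be the union of the cosets $Kx$ with
$$
x=u_1(b_1)\cdots u_{r-1}(b_{r-1}),\qquad v_j\in\CP_j,\quad b_j\in F_{v_j},\quad v_j(b_j)=-1.
$$
The factors belong to different places, so they commute.
If $x,x'$ are two such products and $xsx'^{-1}\in K$, then $s\in K$, because at the places in $\bigcup_j\CP_j$ the matrix $xsx'^{-1}$ is triangular with diagonal $s$.
This is (b).

It suffices to prove (a) for $x$ as displayed.
Let $K'$ be the group of all $\kappa\in K\cap\hat\De_i$ whose entry at $(i,i+1)$ lies in the maximal ideal at $v_{i-1}$ and at $v_{i+1}$.
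If $i=1$ or $i=r-1$, the missing place is omitted.
The index of $K'$ in $K\cap\hat\De_i$ is
$$
(Nv_{i-1}+1)(Nv_{i+1}+1)\ \ll\ R^{(i-1)(r-i+1)+(i+1)(r-i-1)}=R^{2i(r-i)-2}.
$$
For $\kappa\in K'$ and $j\ne i$ we have
$$
\kappa^{-1}u_j(b_j)\kappa\in K_{v_j}u_j(b_j')\quad\text{with}\quad v_j(b_j')=-1.
$$
Indeed, for $|i-j|>1$ the two matrices commute.
For $|i-j|=1$, conjugation multiplies $b_j$ by the unit $\kappa_{ii}$ and creates one further entry $\pm b_j\kappa_{i,i+1}$, which is integral.
Therefore $\hat\De_i\cap x^{-1}D$ contains the sets
$$
u_i(b_i)^{-1}K'u_i(b),\qquad w\in\CP_i,\quad b\in F_w/\CO_w,\quad w(b)=-1.
$$
They are disjoint.
By the prime ideal theorem their number is
$$
\sum_{w\in\CP_i}(Nw-1)\ \gg\ R^{2i(r-i)}/\log R.
$$
So the volume in (a) is $\gg R^2/\log R$.
\qed

\subsection{Relations}

We write $\1_\ga$ for the indicator function of $\{\ga\}$.

\begin{proposition}\label{rel}
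Assume that $U$ is not compact, and let $\eps>0$.
There is $z\in\ell^1(\De)$, with support relatively compact in $\hat\De$, such that
\begin{enumerate}[\rm (a)]
\item $\sum_{\ga\in\De}z(\ga)\,\theta(\ga^{-1}\phi)\in Z_r$ for every $\phi\in\CS_\fin(W)$;
\item $\sum_{\ga\ \rm monomial}|z(\ga)-\1_1(\ga)|\le\eps$.
\end{enumerate}
\end{proposition}

On the support of $z$ the vector $\ga^{-1}\phi$ takes only finitely many values, so the sum in (a) lies in the algebraic tensor product $H^{\otimes r}$.
\medskip

\prf
Fix an integer $e>\max(A+2,\,r^2[E:\Q])$, with $A$ as in Lemma \ref{hol}, and let
$$
\CB_i=\CO_i(m+e)\cap L^2(U_i).
$$
This is a weighted Bergman space, closed and invariant under left translation.
There is a constant $d_i$ such that, for every lattice $\La'\subset U_i$, its von Neumann dimension is
$$
\dim_{\La'}\CB_i=d_i\vol(\La'\bs U_i),
$$
see \cite{AS} or \cite[Chapter 3]{GHJ}.
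By the mean value inequality, restriction to a finite union of cosets $\La'h$ is a bounded map from $\CB_i$ to $\ell^2$.

{\it The dimension count.}
Take $D$ as in Lemma \ref{slices}, with $C$ to be chosen later.
The group $\La=\De\cap K$ acts freely on $\De\cap D$ from the left.
By strong approximation there are $|K\bs D|$ orbits.
For $\ga\in\De$ and $u\in\CB_i$ consider the function on $\De\cap D$ which equals $u(\delta)$ at $\ga\delta$, $\delta\in\De_i$, and vanishes outside $\ga\De_i$.
Let $\CR_i\subset\ell^2(\De\cap D)$ be the closed span of these functions.

For $x\in\hat\De$ put $K_x=\hat\De_i\cap x^{-1}Kx$ and $\La_x=\De_i\cap K_x$.
The set $\De_i\cap\ga^{-1}D$ is a finite union of cosets of the lattice $\La_\ga$.
So $\CR_i$ is an orthogonal sum, indexed by the double cosets $\La\ga\De_i$ which meet $D$, of the $\La$-modules induced from the closure of an image of the $\La_\ga$-module $\CB_i$.
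Induction preserves dimension, and passing to the closure of an image does not increase it.
As $\La\bs\De/\De_i$ injects into $K\bs\hat\De/\De_i$, we obtain
$$
\dim_\La\CR_i\ \le\ d_i\sum_{y\in K\bs D\hat\De_i/\De_i}\vol(\La_y\bs U_i)
\ =\ d_i\mu_i\sum_{x\in K\bs D\hat\De_i/\hat\De_i}\frac1{\vol(K_x)}.
$$
Here $\mu_i$ is the finite volume of $(U_i\times\hat\De_i)/\De_i$, and the equality comes from decomposing this space into orbits of $U_i\times K_x$.
We may choose the representatives $x$ in $D$.
Then
$$
|K\bs D|=\sum_{x\in K\bs D\hat\De_i/\hat\De_i}\frac{\vol(\hat\De_i\cap x^{-1}D)}{\vol(K_x)}.
$$
By Lemma \ref{slices}(a), the closure $\CR$ of $\sum_i\CR_i$ therefore satisfies
$$
\dim_\La\CR\ \le\ \rho\,|K\bs D|,\qquad\text{where }\rho=\frac1C\sum_id_i\mu_i.
$$

Let $P$ be the orthogonal projection onto $\CR$.
The left hand side is the sum of $\|P\1_\ga\|^2$ over the $|K\bs D|$ orbits of $\La$.
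So $\|P\1_{\ga_1}\|^2\le\rho$ for some $\ga_1\in\De\cap D$.
Let $z_0(\ga)$ be the complex conjugate of $(\1_{\ga_1}-P\1_{\ga_1})(\ga_1\ga)$, extended by zero to $\De$.
Then $z_0$ is supported in $\ga_1^{-1}D$, we have $\|z_0-\1_1\|_2^2\le\rho$, and
\begin{equation}\label{kill}
\sum_{\delta\in\De_i}z_0(\ga\delta)\,u(\delta)=0\qquad\text{for all }i,\ \ga\in\De,\ u\in\CB_i.
\end{equation}

{\it Passage to $\ell^1$.}
Put $z=z_0J^{-e}$.
The matrices in $\De\cap\ga_1^{-1}D$ have bounded denominators.
By (\ref{J}), the number of them with $|J|\le y$ is $O(y^{r^2[E:\Q]})$.
So $J^{-e}$ is square summable on this set, and $z\in\ell^1(\De)$.

By Lemma \ref{slices}(b), the set $\De\cap\ga_1^{-1}D$ contains at most $N_0=r!\,|T\cap K|$ monomial matrices.
This number is finite and independent of $D$.
Since $J(1)=1$ and $|J|\ge1$, the sum in (b) is at most $\sqrt{N_0\rho}$.
It is at most $\eps$ for large $C$.

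Finally, apply $\cup_i$ to the sum in (a) and group the terms by cosets $\ga\De_i$.
By Lemma \ref{hol}, one coset contributes
$$
\sum_{\delta\in\De_i}z_0(\ga\delta)\,J(\ga\delta)^{-e}f_{i,\ga^{-1}\phi}(\delta).
$$
By (\ref{peak}), the coordinates of $h\mapsto J(\ga h)^{-e}f_{i,\ga^{-1}\phi}(h)$ lie in $\CO_i(m+e)$.
By (\ref{J}) they are $O(|J(h)|^{-2})$, so they lie in $\CB_i$.
Thus the contribution vanishes by (\ref{kill}).
The manifolds $M_\Sigma$ are K\"ahler, so (a) follows from Lemma \ref{chen}(b).
\qed

\subsection{Density}

We finish the proof of Theorem \ref{dense}.
By (I) it suffices to show that $\theta(\phi)$ lies in the closure of $Z_r$, for all lines $\ell_1,\dots,\ell_r$ and all $\phi\in\CS_\fin(W)$.

First assume that $U$ is not compact.
Let $\xi\in\what H^{\otimes r}$ be orthogonal to $Z_r$, let $\eps>0$, and choose $z$ as in Proposition \ref{rel}.
Applying part (a) to $t^\nu\phi$ gives, for every $\nu$,
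$$
\sum_{\ga\in\De}z(\ga)\sp{\theta(\ga^{-1}t^\nu\phi),\xi}=0.
$$
By (\ref{torus}), Proposition \ref{rel}(b) and Lemma \ref{weak}(a) it follows that
$$
|\sp{\theta(\phi),\xi}|\ \le\ \eps\,C_\phi\|\xi\|+\sum_{\ga\text{ not monomial}}|z(\ga)|\,\big|\sp{\theta(\ga^{-1}t^\nu\phi),\xi}\big|.
$$
The last sum tends to zero as $\nu\to\infty$, by Lemma \ref{weak} and dominated convergence.
As $\eps$ is arbitrary, $\sp{\theta(\phi),\xi}=0$.

Now let $U$ be compact.
We may assume $\theta_{\ell_1}\ne0$.
Let $\ell_{r+1}$ be $\ell_1$ with the negative of its form.
Its theta classes are the complex conjugates of those of $\ell_1$, so one of them, say $\eta$, has norm one.
By the first case, applied to $W\oplus\ell_{r+1}$, the tensor $\theta(\phi)\otimes\eta$ lies in the closure of $Z_{r+1}$.
Taking the inner product with $\eta$ in the last factor is continuous and maps $Z_{r+1}\subset Z_r\otimes H$ into $Z_r$.
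So $\theta(\phi)$ lies in the closure of $Z_r$.
This proves Theorem \ref{dense}, and with it Theorem \ref{main}.
\qed

{\bf Question.}
Does Theorem \ref{main} hold in all orders for arithmetic hyperbolic $3$-manifolds?
The argument of Section 2.1 still applies to the classes of totally geodesic surfaces, but these need not span $H$.

\end{document}
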